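\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\title{Stability characterizes hyperbolic and relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

We prove that a minimal convergence action is uniform if and only if it has the shadowing property, and geometrically finite if and only if it has this property relative to finitely many parabolic subgroups. As applications, we obtain converses to the stability theorems of Mann--Manning--Weisman and a dynamical characterization of accessible groups.

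\section{Introduction}

Convergence actions, introduced by Gehring--Martin \cite{GM}, isolate the topological behavior of a Kleinian group on its limit set. Sun \cite{Sun} proved that every non-elementary convergence group is acylindrically hyperbolic. To obtain hyperbolicity or relative hyperbolicity one needs a further hypothesis on the action. The classical hypotheses are cocompactness conditions: on distinct triples in the theorem of Bowditch \cite{B98}, on the complements of parabolic points in that of Yaman \cite{Ya}, and on distinct pairs in that of Gerasimov \cite{Ge}. For recent criteria of a different kind see \cite{YY,Y}.

In dynamics, hyperbolicity is also expected to be recognizable from stability. Sullivan \cite{Su} proved a theorem of this type for holomorphic deformations of Kleinian groups. In the topological category, Mann--Manning--Weisman showed that the action of a hyperbolic group on its boundary is stable \cite{MMW1}, and that the action of a relatively hyperbolic group is stable under perturbations which are controlled on the peripheral subgroups \cite{MMW2}. This paper proves the reverse implications for arbitrary minimal convergence actions, with no assumption of finite generation.

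In the next two definitions, $G$ is a countable group acting by homeomorphisms on a compact metric space $(M,d)$, and $\PP=\{P_1,\dots,P_k\}$ is a finite, possibly empty, family of subgroups. When $\PP$ is empty we drop the words ``relative to $\PP$''.

\begin{definition}\label{def.sh}
Let $F\subset G$ be finite and let $\delta>0$. A family $(x_g)_{g\in G}$ of points of $M$ is an \emph{$(F,\delta)$-pseudo-orbit relative to $\PP$} if
\begin{enumerate}[leftmargin=3em]
\item[(O$_1$)] $d(fx_g,x_{fg})<\delta$ for all $f\in F$ and $g\in G$;
\item[(O$_2$)] for every $i$ and every coset $C=P_ig$ there is $y_C\in M$ with $d(x_h,hy_C)<\delta$ for all $h\in C$.
\end{enumerate}
The action has \emph{$\eps$-shadowing relative to $\PP$} if there are $F$ and $\delta$ such that, for every such pseudo-orbit, some $x\in M$ satisfies $d(gx,x_g)<\eps$ for all $g\in G$. It has the \emph{shadowing property relative to $\PP$} if this holds for every $\eps>0$.
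\end{definition}

\begin{definition}\label{def.st}
An \emph{$(F,\delta)$-perturbation relative to $\PP$} consists of a compact metrizable $G$-space $N$ and continuous maps $\pi,\pi_1,\dots,\pi_k\colon N\to M$ such that $\pi_i$ is $P_i$-equivariant and
\[
d(\pi(fy),f\pi(y))<\delta,\qquad d(\pi(y),\pi_i(y))<\delta
\]
for all $y\in N$, $f\in F$ and $1\leqslant i\leqslant k$. The action is \emph{stable relative to $\PP$} if for every $\eps>0$ there are $F,\delta$ such that, for every such perturbation, $\pi$ is $\eps$-close to a continuous $G$-equivariant map $N\to M$. It is \emph{topologically stable relative to $\PP$} if this holds for the perturbations in which $N$ is the space $M$ with a new action and $\pi$ is the identity.
\end{definition}

The terms in the following statement are recalled in Section \ref{sec.cg}.

\begin{theorem}\label{main}
Let a countable group $G$ act minimally as a convergence group on an infinite compact metric space $M$. Let $\PP$ be a finite family of pairwise non-conjugate maximal parabolic subgroups. The following are equivalent.
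\begin{enumerate}
\item[(a)] The action is geometrically finite, and every maximal parabolic subgroup is conjugate to a member of $\PP$.
\item[(b)] The action has the shadowing property relative to $\PP$.
\item[(c)] The action has $\eps$-shadowing relative to $\PP$ for one $\eps<\operatorname{diam}(M)/12$.
\item[(d)] The action is stable relative to $\PP$.
\end{enumerate}
If $M$ is a Cantor set, these are also equivalent to
\begin{enumerate}
\item[(e)] The action is topologically stable relative to $\PP$.
\end{enumerate}
\end{theorem}

Thus shadowing at a single scale forces relative hyperbolicity, and with it shadowing at every scale. The case $\PP=\emptyset$ characterizes hyperbolic groups.

\begin{corollary}\label{cor.hyp}
A countable group is non-elementary hyperbolic if and only if it has a minimal convergence action on an infinite compact metric space with the shadowing property. Every such action is conjugate to the action on the Gromov boundary. A minimal convergence action on a Cantor set is topologically stable if and only if it is the boundary action of a virtually free group.
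\end{corollary}

Recall that a finitely generated group is \emph{accessible} if it is the fundamental group of a finite graph of groups with finite edge groups and with vertex groups having at most one end.

\begin{corollary}\label{cor.acc}
A finitely generated group with infinitely many ends is accessible if and only if its action on its space of ends is topologically stable relative to a finite family of maximal parabolic subgroups.
\end{corollary}

The new part of Theorem \ref{main} is that each of (b)--(e) implies (a). The implication from (a) to topological stability is the content of \cite{MMW1,MMW2}. For hyperbolic groups, shadowing on the boundary is close to the finite-type codings of Coornaert--Papadopoulos \cite{CP}, and, as we recall, it has been proved in this form by M.~Doucha. The link between shadowing and stability is due to Walters \cite{W}; see Chung--Lee \cite{CL} for group actions. We include proofs of these directions in the relative form that we need.

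The proof of the new direction is elementary. It rests on the classical device of splicing asymptotic orbits, which we apply to non-conical points. The result also has a limitation. We prove that (e) implies (a) only for the Cantor set. On other spaces our proof needs perturbations in which the space is allowed to change, as in (d), and we do not decide whether perturbations on $M$ itself suffice.

Section \ref{sec.h} contains a lemma on hyperbolic spaces, and Section \ref{sec.cg} collects facts about convergence groups. Shadowing and stability are compared in Section \ref{sec.sh}. In Section \ref{sec.p} we prove the two directions of Theorem \ref{main} separately and deduce the corollaries.

\section{Gromov hyperbolic spaces}\label{sec.h}

\subsection{Gromov products}

Let $(Y,d_Y)$ be a proper geodesic hyperbolic space with boundary $\partial Y$. We write $(a\cdot b)_w$ for the Gromov product, extended to $a,b\in Y\cup\partial Y$ as in \cite[Chapter III.H]{BH}. Moving the base point from $w$ to $z$ changes it by at most $d_Y(w,z)$. There is a constant $\kappa>0$ with the following standard properties, for all $w,z\in Y$ and $a,b,c\in Y\cup\partial Y$:
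\begin{equation}\label{h1}
(a\cdot b)_w\geqslant\min\{(a\cdot c)_w,(c\cdot b)_w\}-\kappa,
\end{equation}
\begin{equation}\label{h2}
(a\cdot b)_z=(a\cdot b)_w+d_Y(w,z)-(a\cdot z)_w-(b\cdot z)_w+\theta,\qquad|\theta|\leqslant\kappa.
\end{equation}
(For $a,b\in Y$, formula \eqref{h2} is an identity with $\theta=0$.) Moreover, if $\gamma$ is a geodesic ray from $y\in Y$ to $\zeta\in\partial Y$, then for $z\in\gamma$ and $w\in Y$,
\begin{equation}\label{h3}
(y\cdot\zeta)_z\leqslant\kappa,\qquad (z\cdot\zeta)_y\geqslant d_Y(y,z)-\kappa,\qquad d_Y(w,\gamma)\leqslant(y\cdot\zeta)_w+\kappa.
\end{equation}

\subsection{Fields of directions}

Suppose that each point of $Y$ is assigned a boundary point, and that nearby points see their assigned points in almost the same direction. Then a single boundary point lies in almost the assigned direction from everywhere.

\begin{proposition}\label{field}
Let $R\geqslant20\kappa$ and $L=R+30\kappa$. Let $\xi\colon Y\to\partial Y$ be any map such that $(\xi(y)\cdot\xi(z))_y\geqslant L$ whenever $d_Y(y,z)\leqslant L$. Then there is $\zeta\in\partial Y$ with $(\xi(y)\cdot\zeta)_y\geqslant R$ for all $y\in Y$.
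\end{proposition}

\begin{proof}
We first prove the following statement, for $R\leqslant r\leqslant R+7\kappa$ and $\zeta\in\partial Y$.
\begin{enumerate}
\item[$(*)$] If $7\kappa\leqslant d_Y(y,z)\leqslant L$, $(\xi(z)\cdot\zeta)_z\geqslant r$, and one of $(y\cdot\zeta)_z$, $(y\cdot\xi(z))_z$ is at most $2\kappa$, then $(\xi(y)\cdot\zeta)_y\geqslant r$.
\end{enumerate}
By \eqref{h1}, the other of the two products is at most $3\kappa$. So \eqref{h2} gives $(\xi(z)\cdot\zeta)_y\geqslant r+7\kappa-5\kappa-\kappa=r+\kappa$. Since also $(\xi(y)\cdot\xi(z))_y\geqslant r+\kappa$, statement $(*)$ follows from \eqref{h1}.

Pick $y_0\in Y$, and let $y_{j+1}$ be the point at distance $12\kappa$ from $y_j$ on a ray from $y_j$ to $\xi(y_j)$. By \eqref{h3}, \eqref{h1} and the hypothesis, $(y_j\cdot\xi(y_{j+1}))_{y_{j+1}}\leqslant2\kappa$. Applying $(*)$ repeatedly, from $y_n$ back to $y_j$, we get $(\xi(y_j)\cdot\xi(y_n))_{y_j}\geqslant R+7\kappa$ for all $n\geqslant j$. Let $\zeta$ be the limit of a subsequence of $\xi(y_n)$ in the compact space $\partial Y$. Then
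\begin{equation}\label{h4}
(\xi(y_j)\cdot\zeta)_{y_j}\geqslant R+6\kappa,\qquad\text{and hence}\qquad(y_{j+1}\cdot\zeta)_{y_j}\geqslant10\kappa,
\end{equation}
for every $j$.

Now fix $y\in Y$ and put $s_j=(y\cdot\zeta)_{y_j}$. By \eqref{h1} and \eqref{h4}, we have $(y\cdot y_{j+1})_{y_j}\geqslant\min\{s_j,10\kappa\}-\kappa$. Therefore \eqref{h2} yields
\[
s_{j+1}\leqslant s_j-\min\{s_j,10\kappa\}+4\kappa=\max\{4\kappa,\,s_j-6\kappa\}.
\]
So $s_j\leqslant4\kappa$ for all large $j$. For these $j$, \eqref{h1} and \eqref{h4} give $(y\cdot y_{j+1})_{y_j}\leqslant5\kappa$, whence $d_Y(y,y_{j+1})\geqslant d_Y(y,y_j)+2\kappa$.

Let $\gamma$ be a ray from $y$ to $\zeta$. By \eqref{h3}, there are $j$ and $z\in\gamma$ with $d_Y(z,y_j)\leqslant5\kappa$ and $d_Y(y,z)\geqslant12\kappa$. Then $(\xi(y_j)\cdot\zeta)_z\geqslant R+\kappa$, and so $(\xi(z)\cdot\zeta)_z\geqslant R$. Cut the part of $\gamma$ between $y$ and $z$ into segments of length between $12\kappa$ and $24\kappa$. By \eqref{h3}, statement $(*)$ with $r=R$ applies to each segment in turn, starting from $z$. We conclude that $(\xi(y)\cdot\zeta)_y\geqslant R$.
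\end{proof}

\section{Convergence groups}\label{sec.cg}

Let $G$ act on a compact metric space $M$. A sequence $(g_n)$ of distinct elements \emph{collapses}, with \emph{repelling point} $a$ and \emph{attracting point} $b$, if $g_n\to b$ uniformly on compact subsets of $M\setminus\{a\}$. In that case $(g_n^{-1})$ collapses with the roles of $a$ and $b$ exchanged. The action is a \emph{convergence action} if every sequence of distinct elements has a collapsing subsequence. See \cite{B99,T94} for background.

In this section the action is a convergence action, $M$ is infinite, and the action is \emph{minimal}, meaning that all orbits are dense. Then $G$ is infinite and $M$ has no isolated points. The set of repelling points of collapsing sequences is non-empty and invariant, so it is dense.

A point $p$ is \emph{conical} if it is the repelling point of a collapsing sequence $(g_n)$ for which $g_np$ converges to a point other than the attracting point. The set of non-conical points is invariant, so it is empty or dense. A non-conical point with infinite stabilizer is \emph{parabolic}, and its stabilizer is a \emph{maximal parabolic subgroup}. By Lemma \ref{stab} below and \cite{T98}, this agrees with the usual terminology. A parabolic point $p$ is \emph{bounded} if its stabilizer acts cocompactly on $M\setminus\{p\}$. The action is \emph{geometrically finite} if every point is conical or bounded parabolic.

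\begin{lemma}\label{homoclinic}
If $p,q$ are non-conical and $\eta>0$, then $\{g\in G\mid d(gp,gq)\geqslant\eta\}$ is finite.
\end{lemma}

\begin{proof}
Otherwise this set contains a collapsing sequence $(g_n)$ along which $g_np$ and $g_nq$ converge. The two limits differ, so one of them, say that of $g_np$, is not the attracting point. Then $p$ is the repelling point, and $p$ is conical.
\end{proof}

\begin{lemma}\label{stab}
Let $H$ be a subgroup fixing a non-conical point $p$. Every collapsing sequence in $H$ has $p$ as both its repelling and its attracting point. Consequently, $H$ is equicontinuous at every point of $M\setminus\{p\}$, and $HK$ is closed in $M\setminus\{p\}$ for every compact $K\subset M\setminus\{p\}$.
\end{lemma}

\begin{proof}
Let $(h_n)\subset H$ collapse with repelling point $a$ and attracting point $b$. If $a=p\neq b$, then $p$ is conical. If $a\neq p$, then $b=\lim h_np=p$, and the sequence $(h_n^{-1})$ shows that $p$ is conical. Hence $a=b=p$. It follows that all but finitely many elements of $H$ send a given compact subset of $M\setminus\{p\}$ into a given neighborhood of $p$. This implies both remaining assertions.
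\end{proof}

The action is \emph{expansive} if there is $c>0$ such that any two distinct points $x,y$ satisfy $d(gx,gy)>c$ for some $g\in G$. We shall use the following results.

\begin{theorem}[Bowditch \cite{B98,B12}, Tukia \cite{T98}, Yaman \cite{Ya}]\label{cusp}
Suppose that the action is geometrically finite. Then there are finitely many orbits of parabolic points, and $G$ is hyperbolic relative to the maximal parabolic subgroups. The group $G$ acts properly by isometries on a proper geodesic hyperbolic space $Y$ whose boundary is equivariantly homeomorphic to $M$. For every $L>0$ there is a $G$-invariant family of horoballs, one centered at each parabolic point, at mutual distance greater than $L$, such that $G$ acts coboundedly on the complement of their union.
\end{theorem}

For countable groups that are not assumed to be finitely generated, see Hruska \cite[Sections 3 and 5]{Hr}.

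\begin{theorem}[Tukia \cite{T98}, Gerasimov \cite{Ge}]\label{exp}
The action is geometrically finite if and only if it is expansive.
\end{theorem}

\section{The shadowing property}\label{sec.sh}

The first two lemmas hold for any action of a countable group $G$ on a compact metric space $M$ and any finite family $\PP$ of subgroups. Pseudo-orbits, perturbations, shadowing and stability are all taken relative to $\PP$.

\begin{lemma}\label{sh-st}
An expansive action with the shadowing property is stable.
\end{lemma}

\begin{proof}
Let $c$ be an expansivity constant, let $\eps<c/2$, and let $F,\delta$ be given by $\eps$-shadowing. Consider an $(F,\delta)$-perturbation. For $y\in N$, the family $x_g=\pi(gy)$ is an $(F,\delta)$-pseudo-orbit: in (O$_2$) take $y_C=g^{-1}\pi_i(gy)$ for $C=P_ig$. So there is a point $\varphi(y)\in M$ with
\[
d(g\varphi(y),\pi(gy))\leqslant\eps\quad\text{for all }g\in G.
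\]
By expansivity this point is unique. Uniqueness shows that $\varphi$ is equivariant. The displayed condition is closed, so $\varphi$ has closed graph and is continuous. Taking $g=1$ shows that $\varphi$ is $\eps$-close to $\pi$.
\end{proof}

\begin{lemma}\label{st-sh}
A stable action has the shadowing property. If $M$ is a Cantor set, the same holds for a topologically stable action.
\end{lemma}

\begin{proof}
Given $\eps$, let $F,\delta$ be as in Definition \ref{def.st}, and let $(x_g)$ be an $(F,\delta/2)$-pseudo-orbit. Let $G$ act on $(M^G)^{k+1}$ by $(h\omega)^i_g=\omega^i_{gh}$. Define $\omega$ by
\[
\omega^0_g=x_g,\qquad\omega^i_g=g\,y_{P_ig}\quad(1\leqslant i\leqslant k).
\]
Let $N$ be the closure of $G\omega$. For $\nu\in N$ put $\pi(\nu)=\nu^0_1$ and $\pi_i(\nu)=\nu^i_1$. Since $\omega^i_{hg}=h\omega^i_g$ for $h\in P_i$, the map $\pi_i$ is $P_i$-equivariant. The two distances in Definition \ref{def.st} are at most $\delta/2$ on $G\omega$, hence on $N$. If the action is stable, $\pi$ is $\eps$-close to an equivariant map $\varphi$. As $\pi(g\omega)=x_g$, the orbit of $\varphi(\omega)$ stays $\eps$-close to $(x_g)$.

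Now let $M$ be a Cantor set and suppose only topological stability. Put $N'=(N\sqcup M)\times\{0,1\}^{\mathbb N}$, with trivial action on the last factor. Extend $\pi$ and the $\pi_i$ by the identity on $M$, and compose them with the projection $N'\to N\sqcup M$. Then $N'$ is a Cantor set and $\pi\colon N'\to M$ is onto.

Choose $\eta<\min\{\eps,\delta/4\}$ such that $d(x,y)<\eta$ implies $d(fx,fy)<\delta/4$ for $f\in F$. Partition $M$ into non-empty clopen sets of diameter less than $\eta$, and map the $\pi$-preimage of each of them homeomorphically onto it. This gives a homeomorphism $\theta\colon N'\to M$ which is $\eta$-close to $\pi$. The action $g*x=\theta(g\theta^{-1}x)$ on $M$, with the maps $\pi_i\theta^{-1}$, is an $(F,\delta)$-perturbation in which $\pi$ is the identity. If $\varphi$ is the map provided by topological stability, then $\varphi\theta$ is equivariant and $2\eps$-close to $\pi$. We finish as before.
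\end{proof}

For convergence actions, pseudo-orbits can be made by splicing the orbits of non-conical points. Let $F$ be finite and symmetric, with $1\in F$, and let $\delta>0$. Choose $0<\eta\leqslant\delta$ such that
\begin{equation}\label{eta}
d(x,y)<\eta\ \Longrightarrow\ d(fx,fy)<\delta\quad\text{for all }f\in F.
\end{equation}
Fix a non-conical point $p$. For a non-conical point $q$, put
\[
D(q)=\{g\in G\mid d(gp,gq)\geqslant\eta\}.
\]
This set is finite by Lemma \ref{homoclinic}.

\begin{lemma}\label{splice}
Let $q,q'$ be non-conical. Suppose that $FD(q)\cap D(q')=\emptyset$ and that no coset $P_ig$ meets both $D(q)$ and $D(q')$. Put
\[
x_g=\begin{cases}gq&\text{if }g\in D(q),\\ gq'&\text{if }g\in D(q'),\\ gp&\text{otherwise.}\end{cases}
\]
Then $(x_g)$ is an $(F,\delta)$-pseudo-orbit relative to $\PP$.
\end{lemma}

\begin{proof}
Let $f\in F$ and $g\in G$. The pair $\{g,fg\}$ misses one of $D(q)$, $D(q')$, say the latter. If both elements or neither lie in $D(q)$, then $fx_g=x_{fg}$. Otherwise $d(fx_g,x_{fg})=d(fgp,fgq)$. This is less than $\eta$ if $fg\notin D(q)$, and less than $\delta$ by \eqref{eta} if $g\notin D(q)$. This proves (O$_1$).

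A coset $C=P_ig$ also misses one of the two sets, say $D(q')$. Then $d(x_h,hq)<\eta$ for all $h\in C$, so (O$_2$) holds with $y_C=q$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec.p}

Throughout this section $G$, $M$ and $\PP$ are as in Theorem \ref{main}, and $p_i$ is the parabolic point whose stabilizer is $P_i$.

\begin{proposition}\label{c-a}
Suppose that the action has $\eps$-shadowing relative to $\PP$ for some $\eps<\operatorname{diam}(M)/12$. Then every non-conical point is a bounded parabolic point lying in the orbit of some $p_i$.
\end{proposition}

\begin{proof}
Let $F,\delta$ be given by $\eps$-shadowing. We may assume that $F$ is symmetric, $1\in F$ and $\delta\leqslant\eps$. Choose $\eta$ as in \eqref{eta}. Let $p$ be non-conical, and define the sets $D(\cdot)$ as in Section \ref{sec.sh}. Non-conical points are then dense, so every point of $M$ is at distance more than $5\eps$ from some non-conical point. Fix a non-conical $q$ with $d(p,q)>5\eps$. Note that $1\in D(q)$.

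Call a pair $(i,g)$ with $g\in D(q)$ \emph{special} if $gp=p_i$. If there is a special pair, let $H$ be the stabilizer of $p$. Otherwise let $H$ be trivial. For a special pair we have $P_ig=gH$. For any other pair, the family of maps $P_ig$ is equicontinuous at $p$, by Lemma \ref{stab}. Since $D(q)$ and $F$ are finite, there is an open neighborhood $U\subset B(p,\eps)$ of $p$ such that
\begin{equation}\label{U}
d(hp,hy)<\eta\quad\text{for all }y\in U
\end{equation}
whenever $h\in FD(q)$, or $h\in P_ig$ for a non-special pair $(i,g)$ with $g\in D(q)$. Put
\[
\Omega=\{y\in M\setminus\{p\}\mid Hy\subset U\}.
\]
This is the complement of $H(M\setminus U)$ in $M\setminus\{p\}$, so it is open by Lemma \ref{stab}.

Every non-conical $q'\in\Omega$ satisfies the hypotheses of Lemma \ref{splice}. Indeed, $q'\in U$, so by \eqref{U} the set $D(q')$ misses $FD(q)$ and the cosets of the non-special pairs. If $(i,g)$ is special and $h=gu\in P_ig$ with $u\in H$, then $uq'\in U$. Hence $d(hp,hq')=d(gp,g(uq'))<\eta$, again by \eqref{U}, and $h\notin D(q')$.

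We claim that $\Omega$ is empty. Otherwise it contains the repelling point $a$ of a collapsing sequence $(g_n)$. Let $b$ be the attracting point, and choose a non-conical $z$ with $d(z,b)>5\eps$. Then $g_n^{-1}z\to a$, and $g_n\to b$ uniformly on the compact set $M\setminus\Omega$. So some $g=g_n$ satisfies
\begin{equation}\label{far}
q':=g^{-1}z\in\Omega,\qquad g(M\setminus\Omega)\subset B(b,\eps).
\end{equation}
The point $q'$ is non-conical. Since $p\notin\Omega$, we have $d(gp,gq')>4\eps$, and so $g\in D(q')$. Thus Lemma \ref{splice} provides a pseudo-orbit with $x_1=q$ and $x_g=z$. By shadowing, there is $x\in M$ with
\[
d(x,q)<\eps,\qquad d(gx,z)<\eps.
\]
The first inequality gives $d(x,p)>4\eps$, so $x\notin\Omega$. By \eqref{far}, $d(gx,b)<\eps$. Then $d(z,b)<2\eps$, a contradiction. The claim is proved.

Consequently $M\setminus\{p\}=H(M\setminus U)$, and $H$ acts cocompactly on $M\setminus\{p\}$. This space is not compact, because $p$ is not isolated. Hence $H$ is infinite. So a special pair exists, $p$ lies in the orbit of some $p_i$, and $p$ is bounded parabolic.
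\end{proof}

For the opposite direction we turn a pseudo-orbit into a field of directions.

\begin{proposition}\label{a-b}
If condition (a) of Theorem \ref{main} holds, then the action has the shadowing property relative to $\PP$.
\end{proposition}

\begin{proof}
Let $Y$ be as in Theorem \ref{cusp}, identify $\partial Y$ with $M$, and fix $o\in Y$. Given $\eps>0$, choose $R\geqslant20\kappa$ such that $(x\cdot x')_o\geqslant R-\kappa$ implies $d(x,x')<\eps$ for $x,x'\in M$. Put $L=R+30\kappa$.

Take a family of horoballs as in Theorem \ref{cusp}, at mutual distance greater than $L$ and small enough to miss $o$. Let $B_i$ be the one centered at $p_i$. Each horoball has the form $B_C=g^{-1}B_i$ for a unique $i$ and a unique coset $C=P_ig$. Choose $D$ such that every point outside the horoballs is within $D$ of $Go$. As $Y$ is proper, only finitely many horoballs come within $D+L$ of $o$. Choose $D_1\geqslant2D+L$ such that each of them is $u^{-1}B_i$ for some $i$ and some $u\in G$ with $d_Y(o,uo)\leqslant D_1$. Put
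\[
F=\{f\in G\mid d_Y(o,fo)\leqslant D_1\},\qquad T=R+2L+D+D_1+\kappa.
\]
The set $F$ is finite. Choose $\delta>0$ such that $d(x,x')<\delta$ implies $(x\cdot x')_o\geqslant T$.

Let $(x_g)$ be an $(F,\delta)$-pseudo-orbit relative to $\PP$, and write $z_g=g^{-1}x_g$. Conditions (O$_1$) and (O$_2$) give
\begin{equation}\label{po}
(z_h\cdot z_{fh})_{(fh)^{-1}o}\geqslant T\quad(f\in F),\qquad\quad(z_h\cdot y_C)_{h^{-1}o}\geqslant T\quad(h\in C).
\end{equation}
Define $\xi\colon Y\to M$ as follows. On $B_C$ let $\xi$ be the constant $y_C$. For $y$ outside the horoballs, choose $h(y)\in G$ with $d_Y(y,h(y)^{-1}o)\leqslant D$ and put $\xi(y)=z_{h(y)}$.

We check the hypothesis of Proposition \ref{field}. Let $d_Y(y,y')\leqslant L$. If both points lie in horoballs, they lie in the same one, and $\xi(y)=\xi(y')$. So suppose that $y$ is outside the horoballs, and let $h=h(y)$.

If $y'$ is also outside, then $h(y')=fh$ with $f\in F$. If $y'\in B_C$, then $hB_C$ comes within $D+L$ of $o$. Hence $hB_C=f^{-1}B_i$ for some $f\in F$, which means that $fh\in C$. In both cases \eqref{po} and \eqref{h1} give
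\[
(\xi(y)\cdot\xi(y'))_{(fh)^{-1}o}\geqslant T-\kappa.
\]
The point $(fh)^{-1}o$ is within $D_1+D+L$ of both $y$ and $y'$. So the Gromov product is at least $L$ at each of them, as required.

Let $\zeta\in M$ be the point given by Proposition \ref{field}. For $g\in G$, the point $y=g^{-1}o$ is outside the horoballs and $g\in Fh(y)$. By \eqref{po}, $(z_g\cdot\xi(y))_y\geqslant T$, and hence $(z_g\cdot\zeta)_y\geqslant R-\kappa$. Applying $g$, we obtain $(x_g\cdot g\zeta)_o\geqslant R-\kappa$. Therefore $d(g\zeta,x_g)<\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{a-b} shows that (a) implies (b). Clearly (b) implies (c), and (c) implies (a) by Proposition \ref{c-a}. Under (a) the action is expansive by Theorem \ref{exp}, so (d) follows from (b) and Lemma \ref{sh-st}. Condition (e) is a special case of (d). Finally, by Lemma \ref{st-sh}, (d) implies (b), and (e) implies (b) when $M$ is a Cantor set.
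\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.hyp}]
For $\PP=\emptyset$, condition (a) says that every point is conical. By Theorem \ref{cusp}, $G$ then acts properly and coboundedly on a proper geodesic hyperbolic space with boundary $M$. So $G$ is hyperbolic and $M=\partial G$. Conversely, a non-elementary hyperbolic group acts on its boundary as a minimal convergence group with only conical points \cite{B99}. The last assertion follows because an infinite hyperbolic group with totally disconnected boundary is virtually free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.acc}]
The space of ends $E$ is a Cantor set, and $G$ acts on it as a minimal convergence group (see \cite{B99}). Replacing a member of $\PP$ by a conjugate changes only the choice of $F$ and $\delta$ in Definition \ref{def.st}, and the same is true of deleting a member conjugate to another one. So by Theorems \ref{main}, \ref{cusp} and \ref{exp}, the stability condition in the corollary is equivalent to expansivity of the action on $E$.

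Every clopen subset of $E$ is cut off by a finite set of edges of a Cayley graph of $G$. So the action is expansive if and only if there are finitely many finite sets of edges whose translates separate all pairs of ends. Thomassen--Woess \cite{TW} proved that $G$ is accessible if and only if there is $m$ such that any two ends can be separated by at most $m$ edges. They also showed that each edge lies in only finitely many minimal cuts of size at most $m$, so these cuts fall into finitely many orbits. Hence expansivity is equivalent to accessibility.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B98} B. H. Bowditch, \emph{A topological characterisation of hyperbolic groups}, J. Amer. Math. Soc. 11 (1998), 643--667.

\bibitem{B99} B. H. Bowditch, \emph{Convergence groups and configuration spaces}, in: Geometric Group Theory Down Under, de Gruyter, 1999, 23--54.

\bibitem{B12} B. H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012), 1250016.

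\bibitem{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CL} N.-P. Chung, K. Lee, \emph{Topological stability and pseudo-orbit tracing property of group actions}, Proc. Amer. Math. Soc. 146 (2018), 1047--1057.

\bibitem{CP} M. Coornaert, A. Papadopoulos, \emph{Symbolic dynamics and hyperbolic groups}, Lecture Notes in Math. 1539, Springer, 1993.

\bibitem{GM} F. W. Gehring, G. J. Martin, \emph{Discrete quasiconformal groups I}, Proc. London Math. Soc. 55 (1987), 331--358.

\bibitem{Ge} V. Gerasimov, \emph{Expansive convergence groups are relatively hyperbolic}, Geom. Funct. Anal. 19 (2009), 137--169.

\bibitem{Hr} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010), 1807--1856.

\bibitem{MMW1} K. Mann, J. F. Manning, T. Weisman, \emph{Stability of hyperbolic groups acting on their boundaries}, preprint, 2022.

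\bibitem{MMW2} K. Mann, J. F. Manning, T. Weisman, \emph{Topological stability of relatively hyperbolic groups acting on their boundaries}, preprint, 2024.

\bibitem{Su} D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics II: Structural stability implies hyperbolicity for Kleinian groups}, Acta Math. 155 (1985), 243--260.

\bibitem{Sun} B. Sun, \emph{A dynamical characterization of acylindrically hyperbolic groups}, arXiv:1707.04587.

\bibitem{TW} C. Thomassen, W. Woess, \emph{Vertex-transitive graphs and accessibility}, J. Combin. Theory Ser. B 58 (1993), 248--268.

\bibitem{T94} P. Tukia, \emph{Convergence groups and Gromov's metric hyperbolic spaces}, New Zealand J. Math. 23 (1994), 157--187.

\bibitem{T98} P. Tukia, \emph{Conical limit points and uniform convergence groups}, J. Reine Angew. Math. 501 (1998), 71--98.

\bibitem{W} P. Walters, \emph{On the pseudo orbit tracing property and its relationship to stability}, Lecture Notes in Math. 668, Springer, 1978, 231--244.

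\bibitem{Ya} A. Yaman, \emph{A topological characterisation of relatively hyperbolic groups}, J. Reine Angew. Math. 566 (2004), 41--89.

\bibitem{Y} C. Yang, \emph{Topological characterizations of geometrically infinite convergence group actions and orbit uniform metrics}, arXiv:2608.05311.

\bibitem{YY} C. Yang, W. Yang, \emph{Two characterizations of geometrically infinite actions on Gromov hyperbolic spaces}, arXiv:2602.19529.

\end{thebibliography}
\end{document}
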